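\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cs}{\mathcal S}
\newcommand{\p}{\mathcal P}
\newcommand{\e}{\mathcal E}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\title{A Short Proof of Irving's Theorem on\\ Products of Two Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Write $\|t\|$ for the distance between a real number $t$ and $\Z$, and fix an irrational $\alpha$. A classical question asks how large $\tau$ can be if
\begin{equation}\label{ineq}
\|n\alpha\|\leq n^{-\tau}
\end{equation}
is to have infinitely many solutions $n$ of a prescribed multiplicative type. For primes, Vinogradov, \cite{vinogradov}, obtained the range $\tau<\frac15$. The endpoint was raised to $\frac14$ by Vaughan, \cite{vaughan}, to $\frac3{10}$ and $\frac7{22}$ by Harman, \cite{har83,har96}, to $\frac{16}{49}$ by Heath-Brown and Jia, \cite{hbj}, and to $\frac13$ by Matom\"aki, \cite{mat}. Leung and Sachpazis, \cite{ls}, report that Maynard has passed $\frac13$ in unpublished work.

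Harman, \cite{har83}, also reached $\tau<0.46$ for numbers with at most two prime factors, but a sieve alone cannot decide whether there is one factor or two. Irving, \cite{irving}, showed that for $\tau<\frac8{23}$ one may insist on exactly two. His theorem also applies to the set
$$\p_3(b)=\{j(b^2+1)+kb:j,k\in\Z,\ 0<j<b,\ 0\leq k<b\}$$
of three-digit palindromes in base $b$. We give a much shorter proof, which does not even need the Weil bound for Kloosterman sums.

Both applications come from one counting problem. Fix $\tau\in(0,1)$, let $a$ be an integer coprime to the natural number $q$, and suppose that
$$\tfrac12q^{\frac{1-\tau}{1+\tau}}\leq z\leq 2q^{\frac{1-\tau}{1+\tau}},\qquad \tfrac12q^{\frac2{1+\tau}}\leq x\leq 2q^{\frac2{1+\tau}}.$$
In particular $x\asymp qz$. Put
$$\ca=\{n\in(x/4,x]\cap\Z:n\equiv ak\!\!\pmod q\text{ for some integer }0\leq k<z\},$$
and let $\e_2$ consist of the products of exactly two primes. The following three results are those of \cite{irving}.

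\begin{thm}\label{mainthm}
If $\tau<\frac8{23}$ and $q$ is large enough in terms of $\tau$, then
$$\#(\ca\cap\e_2)\gg_\tau\frac{z^2}{\log z}.$$
\end{thm}

\begin{thm}\label{diophantine}
If $\alpha$ is irrational and $\tau<\frac8{23}$, then (\ref{ineq}) has infinitely many solutions $n\in\e_2$.
\end{thm}

\begin{thm}\label{palindrome}
Once $b$ is large enough, $\#(\p_3(b)\cap\e_2)\gg b^2/\log b$.
\end{thm}

Irving first proves three Type I estimates by the geometry of numbers. He then extends the method of Heath-Brown and Jia, applying Poisson summation five times to reach sums $\sum_{p'}e(c\overline{p'}/p)$ over primes $p,p'$ of size $N$. For each numerator $c$ separately he saves $N^{1/8}$ on average over $p$, by a theorem from a second paper, \cite[Theorem 1.3]{kloost}. That theorem rests on reciprocity and on the Weil bound to composite moduli. General bilinear estimates are no substitute, since the strongest we know, due to Pascadi, \cite{pascadi}, saves $N^{1/12}$. Nath and Rahaman, \cite{nr}, have recently followed the same plan for smooth numbers.

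Our main observation is that the numerators should not be treated separately. The full saving $N^{1/8}$ is needed only when there are about $N^{1/8}$ of them, and on average over a set of that size it follows from H\"older's inequality and the divisor bound. This is Theorem \ref{kloosthm}. We also shorten the route to these sums. The condition that $mp$ and $mp'$ both lie in $\ca$ amounts to a linear equation between two vectors of $\Z^2$. A single two-dimensional Poisson formula then evaluates the relevant variance directly, without any geometry of numbers.

Several ingredients are borrowed. The use of Cauchy's inequality to reach Kloosterman fractions goes back to \cite{hbj}, and the sizes of the two primes and the coordinates $n=jq+ka$ are as in \cite{irving}. Solving a determinant equation by Poisson summation is familiar from Duke, Friedlander and Iwaniec, \cite{dfi}. Lemma \ref{typeii} adapts the moment argument of Garaev, \cite{garaev}, and Fouvry and Shparlinski, \cite{fs}, in the form given in \cite[Theorem 1.1]{kloost}, where it saves $N^{1/10}$ with no average over $c$. Congruences involving an interval and an arbitrary set, as in Lemma \ref{holder}, have been used for related purposes by Banks and Shparlinski, \cite{bs}. We prove everything we need apart from the Prime Number Theorem, Poisson summation and the textbook facts in the next section.

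\section{Notation and Useful Results}

Throughout, $N$ is large and $n\sim N$ stands for $N<n\leq2N$. The letters $p,p'$ always run over the primes in $(N,2N]$. We put $e(t)=e^{2\pi it}$ and $e_p(t)=e(t/p)$. In an expression modulo $p$ the inverse of $n$ is written $\overline n$, and terms with $p\mid n$ are omitted. The letters $I,J$ denote intervals. The number $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\epsilon$, on $\tau$, and on the constant $\delta$ and the weight $W$ introduced below.

We repeatedly use that a nonzero integer of size $N^{O(1)}$ has $O(N^\epsilon)$ divisors, and that it is divisible by only $O(1)$ of the primes $p$. We also use that there are $O(\sqrt X)$ squarefull numbers up to $X$.

If $\phi$ has period $p$ and $J$ contains at most $X$ integers, then Fourier inversion and the bound for a geometric series give
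\begin{equation}\label{complete}
\Big|\sum_{v\in J}\phi(v)\Big|\leq\sum_{|l|<p/2}\min\Big(\frac Xp,\frac1{|l|}\Big)\Big|\sum_{v\bmod p}\phi(v)e_p(lv)\Big|.
\end{equation}

Finally, Vaughan's identity, \cite[Chapter 24]{dav}, states that on integers exceeding $Y$ we have
\begin{equation}\label{vaughanid}
\Lambda=\mu_{\leq Y}*\log{}-(\mu_{\leq Y}*\Lambda_{\leq Y})*1+\mu_{>Y}*(\Lambda_{>Y}*1).
\end{equation}
Here a subscript restricts the support of a function to the range shown.

\section{Reduction of the Problem}

We may assume that $0\leq a<q$ and, as $q$ is large, that $z<q$. Fix a smooth function $W\geq0$, supported in $(\frac12,1)$, with $\int W=1$. Comparing a sum with an integral shows that, for all real $\theta$ and $X>0$,
\begin{equation}\label{riemann}
\sum_{h\in\Z}W(\theta+h/X)=X+O(1).
\end{equation}

\begin{defn}
Let $P$ be the number of primes in $(N,2N]$, and put
$$M=\frac x{2N},\qquad H=\frac{2Nz}q,\qquad E=\frac{Pz}q,$$
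$$\Phi(n)=\sum_{k:\ n\equiv ak\ (\mathrm{mod}\ q)}W(k/z),\qquad f(m)=\sum_p\Phi(mp).$$
\end{defn}

At most one $k$ contributes to $\Phi(n)$, so $\Phi(n)\ll1$. If $W(m/M)\neq0$ then $x/4<mp<x$, and therefore
\begin{equation}\label{minorant}
f(m)\ll\#\{p:mp\in\ca\}.
\end{equation}
We must show that $f(m)$ is large for many primes $m$. We do this by proving that it is close to its expected value $E$ for almost all integers $m$.

\begin{thm}\label{variance}
Fix $\delta>0$, and suppose that
\begin{equation}\label{range}
N^{\frac{15}{16}+2\delta}\leq z\leq N,\qquad H\geq N^\delta.
\end{equation}
Then
$$\sum_mW(m/M)(f(m)-E)^2\ll MH^2N^{-\delta/2}.$$
\end{thm}

For later use we note that (\ref{range}) implies $\delta\leq\frac1{32}$ and $q\leq2N^2$, and that
\begin{equation}\label{sizes}
MH\asymp z^2,\qquad H\leq2N,\qquad M\gg N^{7/8},\qquad E\asymp H/\log N.
\end{equation}

\section{Kloosterman Sums over Primes}

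This section is independent of the set $\ca$. Define
$$S_p(c)=\max_{I\subseteq(N,2N]}\Big|\sum_{p'\in I}e_p(c\overline{p'})\Big|.$$

\begin{thm}\label{kloosthm}
Fix $\delta\in(0,\frac18)$ and put $R=N^{\frac18-\delta}$. If $\cc$ is any set of at most $R$ integers $c$ with $0<|c|\leq N^3$, then
$$\sum_p\sum_{c\in\cc}S_p(c)\ll N^{2-\delta/2}.$$
\end{thm}

Vaughan's identity will replace $p'$ by a product $uv$. The next lemma handles both of the resulting types of sum by treating $c\overline u$ as one long variable.

\begin{lem}\label{holder}
Let $r\in\{2,3\}$ and $\frac12\leq U\leq\frac N2$. Let $\omega\geq0$ be supported on the integers $d$ with $0<|d|\leq N^4$. For each $p$ let $g_p\geq0$ be a function on $\Z/p\Z$. Then the sum
$$T=\sum_p\sum_d\sum_{u\sim U}\omega(d)g_p(d\overline u)$$
satisfies
$$T^{2r}\ll N^\epsilon(NU\|\omega\|_1)^{2r-2}\big(NU\|\omega\|_2^2+U^2\|\omega\|_1^2\big)\sum_p\sum_{t\bmod p}g_p(t)^{2r}.$$
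\end{lem}
\begin{proof}
Let $\nu_p(t)$ be the sum of $\omega(d)$ over the pairs $(d,u)$ with $d\overline u\equiv t\pmod p$. By H\"older's inequality,
$$T^{2r}\leq\Big(\sum_{p,t}\nu_p(t)\Big)^{2r-2}\Big(\sum_{p,t}\nu_p(t)^2\Big)\Big(\sum_{p,t}g_p(t)^{2r}\Big).$$
The first sum is $O(NU\|\omega\|_1)$. The second is
$$\sum_{d_1,d_2}\ \sum_{u_1,u_2\sim U}\omega(d_1)\omega(d_2)\,\#\{p:p\mid d_1u_2-d_2u_1\}.$$
If $d_1u_2\neq d_2u_1$ there are $O(1)$ primes $p$, so such terms contribute $O(U^2\|\omega\|_1^2)$. For the other terms we use $2\omega(d_1)\omega(d_2)\leq\omega(d_1)^2+\omega(d_2)^2$ and symmetry. Each pair $(d_1,u_2)$ allows $O(N^\epsilon)$ pairs $(d_2,u_1)$, so these terms contribute $O(N^{1+\epsilon}U\|\omega\|_2^2)$.
\end{proof}

\subsection{Type I Sums}

\begin{lem}\label{typei}
If $\frac12\leq U\leq N^{5/16}$ then
$$\sum_p\sum_{c\in\cc}\sum_{u\sim U}\ \max_{J\subseteq(0,2N/U]}\Big|\sum_{v\in J}e_p(c\overline{uv})\Big|\ll N^{2-3\delta/4+\epsilon}.$$
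\end{lem}
\begin{proof}
Put $K_p(t)=\sum_{v\bmod p}e_p(t\overline v+v)$, so that $\sum_{v\bmod p}e_p(t\overline v+lv)=K_p(tl)$ when $p\nmid l$. The $O(R)$ pairs $(p,c)$ with $p\mid c$ contribute $O(NR)$. For the other pairs we apply (\ref{complete}), in which the complete sum with $l=0$ equals $-1$. The sum in the lemma is therefore $O(NR+T)$, where
$$T=\sum_p\sum_{c\in\cc}\sum_{u\sim U}\sum_{0<|l|\leq N}\frac{|K_p(cl\overline u)|}{U+|l|}.$$

We recall Kloosterman's fourth moment argument, \cite{kloosterman}. By orthogonality,
$$(p-1)\sum_{t\bmod p}|K_p(t)|^4\leq\sum_{t,l\bmod p}\Big|\sum_{v\bmod p}e_p(t\overline v+lv)\Big|^4=p^2Q,$$
where $Q$ counts the nonzero residues with $v_1+v_2\equiv v_3+v_4$ and $\overline{v_1}+\overline{v_2}\equiv\overline{v_3}+\overline{v_4}$. Either $v_1+v_2\equiv v_3+v_4\equiv0$, or else $v_1v_2\equiv v_3v_4$ and so $\{v_1,v_2\}=\{v_3,v_4\}$. Hence $Q\leq3p^2$ and $\sum_t|K_p(t)|^4\ll N^3$.

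Now take $r=2$, $g_p=|K_p|$ and $\omega(d)=\sum_{cl=d}(U+|l|)^{-1}$ in Lemma \ref{holder}, with $c,l$ ranging as in $T$. We have $\|\omega\|_1\ll R\log N$, and $\|\omega\|_2^2\ll N^\epsilon R/U$ by the divisor bound. As $U^2R\leq N$, we obtain
$$T^4\ll N^\epsilon(NUR)^2(NR+U^2R^2)N^4\ll N^{7+\epsilon}U^2R^3\leq N^{8-3\delta+\epsilon}.\qedhere$$
\end{proof}

A reader who is content to quote Weil's bound $|K_p(t)|\leq2\sqrt p$ may skip the last two paragraphs, since it gives $T\ll N^{3/2+\epsilon}UR$, which also suffices.

\subsection{Type II Sums}

\begin{lem}\label{typeii}
If $N^{5/16}\leq V\leq N^{5/8}$, $UV\asymp N$ and $|\beta_v|\leq1$, then
$$\sum_p\sum_{c\in\cc}\sum_{u\sim U}\ \max_{J\subseteq(V,2V]}\Big|\sum_{v\in J}\beta_ve_p(c\overline{uv})\Big|\ll N^{2-3\delta/4+\epsilon}.$$
\end{lem}
\begin{proof}
This is the sum $T$ of Lemma \ref{holder}, with $\omega$ the indicator function of $\cc$ and $g_p(t)=\max_J|\sum_{v\in J}\beta_ve_p(t\overline v)|$. Since $2V<p$, the inequality (\ref{complete}) gives
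$$g_p(t)\ll\sum_{|l|<p/2}\frac1{1+|l|}\Big|\sum_{v\sim V}\beta_ve_p(lv+t\overline v)\Big|.$$
Let $r\in\{2,3\}$. H\"older's inequality in $l$ and orthogonality in $t$ show that $\sum_tg_p(t)^{2r}\ll N^{1+\epsilon}\rho_p$, where $\rho_p$ counts the $v_1,\ldots,v_{2r}\sim V$ for which $p$ divides the integer
$$\Delta=v_1\cdots v_{2r}\Big(\frac1{v_1}+\cdots+\frac1{v_r}-\frac1{v_{r+1}}-\cdots-\frac1{v_{2r}}\Big).$$
A tuple with $\Delta\neq0$ is counted for $O(1)$ primes $p$. For $\Delta=0$ we use an argument of Karatsuba, \cite{karatsuba}. Each $v_i$ then divides the product of the others, so $v_1\cdots v_{2r}$ is squarefull. This leaves $O(V^r)$ products, and hence $O(N^\epsilon V^r)$ tuples. Thus
$$\sum_p\rho_p\ll N^{1+\epsilon}V^r+V^{2r}.$$
Since $UR\ll N$ and $U\asymp N/V$, Lemma \ref{holder} yields
$$T^{2r}\ll N^{1+\epsilon}(NUR)^{2r-1}(NV^r+V^{2r})\ll N^{4r+\epsilon}R^{2r-1}\Big(\frac1{V^{r-1}}+\frac VN\Big).$$
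For $N^{5/16}\leq V\leq N^{3/8}$ take $r=3$. The last bracket is $O(N^{-5/8})$, so $T^6\ll N^{12-5\delta+\epsilon}$. For $N^{3/8}\leq V\leq N^{5/8}$ take $r=2$. The bracket is then $O(N^{-3/8})$, so $T^4\ll N^{8-3\delta+\epsilon}$.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{kloosthm}}

Partial summation and a trivial bound for prime powers give
$$S_p(c)\ll N^{1/2}+\max_{I\subseteq(N,2N]}\Big|\sum_{n\in I}\Lambda(n)e_p(c\overline n)\Big|.$$
The first term contributes $O(RN^{3/2})$, which is acceptable. In the second we insert (\ref{vaughanid}) with $Y=N^{5/16}$. This produces sums over $uv\in I$, with a coefficient of size $O(\log N)$ on each variable. Once one variable is fixed, the other runs over an interval.

In the first term of (\ref{vaughanid}), and in the part of the second with $u\leq Y$, the coefficient of $v$ is $\log v$ or $1$ and $u\leq Y$. We remove the logarithm by partial summation and apply Lemma \ref{typei} to each dyadic range of $u$. In the rest of the second term $Y<u\leq Y^2$, whence $v>N/Y^2>Y$. In the third term also $u,v>Y$. We split these sums into $O(\log^2N)$ ranges $u\sim U$, $v\sim V$ with $U,V\geq Y$ and $UV\asymp N$. Exchanging the variables if necessary, we have $V\leq U$ and so $V\ll N^{1/2}$. Lemma \ref{typeii} therefore applies. The total is $O(N^{2-3\delta/4+\epsilon})$, and the theorem follows.

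\section{The Variance}

We now prove Theorem \ref{variance}, assuming (\ref{range}) throughout. For $i=0,1,2$ put
$$\Sigma_i=\sum_mW(m/M)f(m)^i.$$

\subsection{Poisson Summation}

For $\bv=(j,k)\in\Z^2$ let $L(\bv)=jq+ka$, so that
$$\Phi(n)=\sum_{L(\bv)=n}W(k/z).$$
Put $\bw=(a,-q)$. Because $(a,q)=1$, the integer solutions of $L(\bv)=0$ are the integer multiples of $\bw$. For the same reason, the solutions of $L(\bv)\equiv0\pmod p$ form the $p$ distinct classes $\bv\equiv t\bw\pmod p$.

Let $D=N^{\frac1{16}-\delta}$, and let $\cs$ be the set of nonzero $\bs\in\Z^2$ with $|s_1|,|s_2|\leq D$. Then $\#\cs\leq N^{\frac18-\delta}$. Since $2D<z<q$, the integers $\bs\cdot\bw=s_1a-s_2q$ with $\bs\in\cs$ are distinct and nonzero. They have absolute value at most $2qD$.

\begin{lem}\label{poisson}
Let $G$ be a smooth function on $\R^2$, supported where $|\by|\ll1$, whose derivatives of each fixed order (including $0$) are $O(1)$. Put $\hat G(\boldsymbol\xi)=\int G(\by)e(-\boldsymbol\xi\cdot\by)\,d\by$. For every integer $t$ we have
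$$\sum_{\bv\equiv t\bw\ (\mathrm{mod}\ p)}G\Big(\frac{\bv}z\Big)=\frac{z^2}{p^2}\Big(\hat G(0)+\sum_{\bs\in\cs}\hat G\Big(\frac{z\bs}p\Big)e_p(t\,\bs\cdot\bw)\Big)+O(N^{-10}).$$
\end{lem}
\begin{proof}
Poisson summation gives an exact formula with $\bs$ running over all of $\Z^2$. Integration by parts shows that $\hat G(\boldsymbol\xi)\ll_A|\boldsymbol\xi|^{-A}$ for every $A>0$. As $zD/p\geq N^\delta/2$ by (\ref{range}), the omitted terms total $O(N^{-10})$.
\end{proof}

The hypotheses of the lemma hold for
$$F_p(\by)=W\Big(\frac{z(qy_1+ay_2)}{pM}\Big)W(y_2),$$
because $zq\asymp pM$ and $0\leq a<q$. Integrating first over $y_1$ gives $\hat F_p(0)=pM/(zq)$.

\subsection{The First Moment}

\begin{lem}\label{first}
We have $\Sigma_1=ME+O(MHN^{-7/8})$.
\end{lem}
\begin{proof}
The sum $\sum_mW(m/M)\Phi(mp)$ is the sum of $F_p(\bv/z)$ over all $\bv$ with $p\mid L(\bv)$. Summing Lemma \ref{poisson} over $t\bmod p$ shows that it equals
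$$\frac{Mz}q+O\Big(\frac{z^2}N\#\{\bs\in\cs:p\mid\bs\cdot\bw\}+N^{-9}\Big).$$
Each $\bs$ is counted for $O(1)$ primes $p$. On summing over $p$ the error is therefore $O(z^2N^{-7/8})$, and $z^2\asymp MH$.
\end{proof}

\subsection{The Second Moment}

\begin{lem}\label{second}
We have $\Sigma_2=ME^2+O(MH^2N^{-\delta/2})$.
\end{lem}
\begin{proof}
Write $\Sigma_2=\sum_{p,p'}B(p,p')$, where
$$B(p,p')=\sum_mW(m/M)\Phi(mp)\Phi(mp').$$
The terms with $p=p'$ contribute $O(\Sigma_1)=O(MH)$. This is acceptable because $H\geq N^\delta$.

Suppose that $p\neq p'$, and let $\bv=(j,k)$ and $\bv'=(j',k')$. There is an integer $m$ with $L(\bv)=mp$ and $L(\bv')=mp'$ if and only if $p'L(\bv)=pL(\bv')$. This in turn holds if and only if
\begin{equation}\label{key}
p'\bv-p\bv'=h\bw
\end{equation}
for some integer $h$. Given $h$ and $\bv$, equation (\ref{key}) has a solution $\bv'$ precisely when $\bv\equiv h\overline{p'}\bw\pmod p$. The solution is unique, and $k'=(p'k+hq)/p$. Only terms with $0<k,k'<z$ contribute. These have $|h|\leq H$, and they have $h\neq0$ because $0<k<p$. Hence
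$$B(p,p')=\sum_{0<|h|\leq H}\ \sum_{\bv\equiv h\overline{p'}\bw\ (\mathrm{mod}\ p)}G_{p,p',h}\Big(\frac\bv z\Big),$$
where
$$G_{p,p',h}(\by)=F_p(\by)W\Big(\frac{p'y_2}p+\frac{hq}{pz}\Big).$$
Lemma \ref{poisson} applies to this function uniformly in $p,p',h$. Its error terms total $O(N^{-7})$.

We begin with the zero frequency. For $0<y_2<1$ the last factor of $G_{p,p',h}$ vanishes when $|h|>H$. By (\ref{riemann}), its sum over $0<|h|\leq H$ is thus $pz/q+O(1)$. The zero frequency therefore contributes
$$\sum_{p\neq p'}\frac{z^2}{p^2}\cdot\frac{pM}{zq}\Big(\frac{pz}q+O(1)\Big)=P(P-1)\frac{Mz^2}{q^2}+O(MH)=ME^2+O(MH).$$

Now fix $p$, $h$ and $\bs\in\cs$, and put $c=h\,\bs\cdot\bw$. The corresponding sum over $p'\neq p$ is
$$\frac{z^2}{p^2}\int F_p(\by)e\Big(-\frac{z\,\bs\cdot\by}p\Big)\sum_{p'\neq p}W\Big(\frac{p'y_2}p+\frac{hq}{pz}\Big)e_p(c\overline{p'})\,d\by.$$
As a function of $p'$, the weight $W$ is bounded and has total variation $O(1)$. By partial summation the expression is $O(z^2N^{-2}S_p(c))$. For fixed $h$ the numbers $c$ are distinct and nonzero, there are at most $N^{\frac18-\delta}$ of them, and $|c|\leq2qDH=4NzD\leq N^3$. Applying Theorem \ref{kloosthm} for each $h$, we find that the nonzero frequencies contribute
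$$\ll\frac{z^2}{N^2}\sum_{0<|h|\leq H}\sum_p\sum_{\bs\in\cs}S_p(h\,\bs\cdot\bw)\ll z^2HN^{-\delta/2}\ll MH^2N^{-\delta/2}.\qedhere$$
\end{proof}

\subsection{Completing the Proof of Theorem \ref{variance}}

We have $\Sigma_0=M+O(1)$ by (\ref{riemann}). The main terms cancel when we combine this with Lemmas \ref{first} and \ref{second}, leaving
$$\Sigma_2-2E\Sigma_1+E^2\Sigma_0\ll MH^2\big(N^{-\delta/2}+N^{-7/8}+M^{-1}\big).$$
The left side is the sum in Theorem \ref{variance}, and by (\ref{sizes}) the first term on the right dominates.

\section{Proof of the Theorems}

\subsection{Proof of Theorem \ref{mainthm}}

The condition $\tau<\frac8{23}$ is equivalent to $\frac{2\tau}{1-\tau}<\frac{16}{15}$. We may therefore fix $\sigma_1,\sigma_2$ with
$$\max\Big(1,\frac{2\tau}{1-\tau}\Big)<\sigma_1<\sigma_2<\frac{16}{15}.$$
Since $q/z\asymp z^{2\tau/(1-\tau)}$, there is a $\delta=\delta(\tau)>0$ such that, for large $q$, (\ref{range}) holds whenever $z^{\sigma_1}\leq N\leq z^{\sigma_2}$. For such $N$, Cauchy's inequality and Theorem \ref{variance} give
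$$\sum_mW(m/M)|f(m)-E|\ll MHN^{-\delta/4}.$$
By the Prime Number Theorem and (\ref{sizes}), it follows that
$$\sum_{m\text{ prime}}W(m/M)f(m)=E\sum_{m\text{ prime}}W(m/M)+O(z^2N^{-\delta/4})\gg\frac{z^2}{(\log z)^2}.$$
In view of (\ref{minorant}), there are $\gg z^2/(\log z)^2$ pairs of primes $(m,p)$ with $p\sim N$ and $mp\in\ca$. Now let $N$ run over the $\gg\log z$ powers of $2$ in $[z^{\sigma_1},z^{\sigma_2}]$. Each element of $\e_2$ arises from at most two pairs, so $\#(\ca\cap\e_2)\gg z^2/\log z$. Since $\ca$ contains at most $\sqrt x\ll z^{23/15}$ squares, the two primes may also be required to be distinct.

\subsection{Proof of Theorem \ref{diophantine}}

This deduction and the next follow \cite{irving}. Choose $\tau'$ with $\max(\tau,0)<\tau'<\frac8{23}$, and let $b/q$ be a convergent to $\alpha$ with $q$ large. Apply Theorem \ref{mainthm} with exponent $\tau'$, taking $x=q^{2/(1+\tau')}$, $z=x/q$ and $ab\equiv1\pmod q$. We obtain $n\in\e_2\cap(x/4,x]$ with $bn\equiv k\pmod q$ for some $0\leq k<z$. Then
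$$\|n\alpha\|\leq\frac zq+\frac x{q^2}=2x^{-\tau'}\leq2n^{-\tau'}\leq n^{-\tau}.$$
Letting $q\to\infty$ gives infinitely many such $n$.

\subsection{Proof of Theorem \ref{palindrome}}

Apply Theorem \ref{mainthm} with $\tau=\frac13$ and $(q,a,z,x)=(b^2+1,b,b,b^3)$. Every $n\in\ca$ has the form $j(b^2+1)+kb$ with $0\leq k<b$. For $b\geq4$ the inequalities $b^3/4<n\leq b^3$ force $0<j<b$. Thus $\ca\subseteq\p_3(b)$, which proves the theorem.

\end{document}
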